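\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{{\mathbb R}} \def\C{{\mathbb C}} \def\K{{\mathbb K}}
\def\N{{\mathbb N}} \def\dD{{\mathbb D}}
\def\cH{{\mathcal H}} \def\cN{{\mathcal N}} \def\cR{{\mathcal R}}
\def\cE{{\mathcal E}} \def\gM{{\mathfrak M}}
\def\g{\gamma} \def\s{\sigma} \def\ve{\varepsilon} \def\vk{\varkappa}
\def\pa{\partial} \def\iy{\infty} \def\ol{\overline}
\def\wt{\widetilde} \def\wh{\widehat}
\def\Re{\operatorname{Re}} \def\Im{\operatorname{Im}}
\def\supp{\operatorname{supp}} \def\Tr{\operatorname{Tr}}
\let\le\leqslant \let\ge\geqslant

\begin{document}

\title[Limit distributions of resonances]
{Limit distributions of resonances for fourth order operators on the line}
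\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the operator $\pa^4+2\pa p\pa+q$ on the line, with real integrable
coefficients whose support has diameter $\g$. We find all measures that occur
as limits of the rescaled resonances, both along sequences of radii and along
all radii. It follows that the number $\cN(r)$ of resonances in the disc of
radius $r$ satisfies $\limsup|\cN(r)/r-4\g/\pi|\le\vk\g$, where the optimal
constant $\vk\approx0.44$ solves an explicit extremal problem. Both extremes
are attained by $\pa^4+q$ with a Baire generic smooth potential. The
asymptotics $\cN(r)\sim4\g r/\pi$ holds nevertheless for almost all
coefficients.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $H$ be the self-adjoint operator in $L^2(\R)$ defined as the form sum
\begin{equation}
H=H_0+V,\qquad H_0=\pa^4,\qquad V=2\pa p\pa+q,\qquad \pa=\frac d{dx}.
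\end{equation}
Here $p,q$ belong to the space $\cH_0$ of real functions in $L^1(\R)$
supported in $[0,\g]$. The $C^\iy(\R)$ functions in $\cH_0$ form a Fr\'echet
space, denoted by $C^\iy_\g$. We often impose the condition
\begin{equation}\label{hull}
0,\g\in\supp p\cup\supp q .
\end{equation}
Any nonzero pair satisfies it after a translation and a choice of $\g$.

The resonances of $H$ were introduced by Badanin and Korotyaev \cite{BK19}, who
found their asymptotics when $p$ jumps at both ends of its support. Our aim is
to describe the distribution of large resonances for arbitrary $p,q\in\cH_0$.

\subsection{Schr\"odinger operator}
For $-\pa^2-p$ the answer depends only on the diameter $\g$ of $\supp p$. By
Zworski's theorem \cite{Z87} (see also \cite{F97}, \cite{S00}), the disc
$|k|<r$ contains $2\g r/\pi+o(r)$ resonances, and all but $o(r)$ of them lie
in arbitrarily narrow sectors around $\R$. For $H$ one would expect
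$4\g r/\pi+o(r)$ resonances, concentrated near $\R\cup i\R$. We show that this
picture is always correct in three of the four quadrants, and we determine
exactly how it can fail in the remaining one.

\subsection{Determinant}
Let $\K_j=\{k:\frac\pi2(j-1)<\arg k<\frac\pi2j\}$, $j=1,\dots,4$, and
$k^*=i\bar k$. We call a function $G$ \emph{symmetric} if
$G(k^*)=\ol{G(k)}$, and a measure symmetric if it is invariant under
$k\mapsto k^*$. Following \cite{BK19}, for $k\in\K_1$ put
$$
D(k)=\det(I+Y_0(k)),\qquad Y_0(k)=V_2(H_0-k^4)^{-1}V_1,
$$
where $V_1=(\pa|2p|^{1/2},|q|^{1/2})$, $V_2=((2p)^{1/2}\pa,q^{1/2})^\top$ and
$f^{1/2}=|f|^{1/2}\operatorname{sign}f$. By \cite[Proposition 1.1]{BK19}, the
function $k^4D(k)$ extends to a symmetric entire function, and
$D(k)=1+O(k^{-1})$ in $\ol\K_1$. The zeros of $D$ outside $\ol\K_1$ are the
\emph{resonances}. We write $\cN(r)$ for the number of zeros of $D$ in
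$|k|<r$. Zeros are always counted with multiplicity.

The main theorem of Badanin and Korotyaev \cite[Theorem 1.2]{BK19} (we refer
to the arXiv version) contains the estimate
\begin{equation}\label{u0}
|D(k)|\le Ce^{u_0(k)},\quad |k|\ge1,\qquad
u_0(k)=2\g\big(\max\{-\Re k,0\}+\max\{-\Im k,0\}\big),
\end{equation}
and the assertion
\begin{equation}\label{claim}
\cN(r)\le\frac{4\g r}\pi(1+o(1)).
\end{equation}

To state our results we need one definition. A symmetric measure $\s\ge0$ on
$\K_3$ is \emph{admissible} if
\begin{equation}\label{adm}
b_\s(t):=\frac1\pi\int_{\K_3}\frac{2t\,\Im z^2}{|z^2-t^2|^2}\,d\s(z)
\le\frac\g\pi\qquad\forall\ t>0 .
\end{equation}
The integrand is the Poisson kernel of the quadrant. Thus $b_\s(|k|)$ is the
density of the balayage of $\s$ onto $\pa\K_3$. Define a constant, independent
of $\g$, by
\begin{equation}\label{kappa}
\vk=\frac1{2\g}\sup\big\{\s(\K_3):\ \s\text{ is admissible and is carried by }
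\{|z|=1\}\big\}.
\end{equation}
A property is called \emph{generic} if it holds on a dense $G_\delta$ set.

\begin{theorem}\label{T1}
i) Let $p,q\in\cH_0$ satisfy \eqref{hull}. Then
\begin{equation}\label{two}
\Big(\frac4\pi-\vk\Big)\g\le\liminf_{r\to\iy}\frac{\cN(r)}r,\qquad
\limsup_{r\to\iy}\frac{\cN(r)}r\le\Big(\frac4\pi+\vk\Big)\g .
\end{equation}
For $0<\ve<\frac\pi4$ each of the sectors $|\arg k|<\ve$ and
$|\arg k-\frac\pi2|<\ve$ contains $\g r/\pi+o(r)$ zeros of $D$ with $|k|<r$.
The rest of the sector $-\frac\pi2+\ve<\arg k<\pi-\ve$ contains $o(r)$ of
them.

ii) Fix any $p\in C^\iy_\g$, for example $p=0$. Then both inequalities in
\eqref{two} are equalities for generic $q\in C^\iy_\g$.

iii) The constant $\vk$ satisfies
\begin{equation}\label{num}
0.4386<3^{-3/4}\le\vk\le\frac{1+17\sqrt{3/5}}{32}<0.4428 .
\end{equation}
\end{theorem}

\noindent{\bf Remark.} 1) Every nonzero perturbation has infinitely many
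resonances, and $\cN(r)>0.83\,\g r$ for large $r$.

2) By ii), the inequality \eqref{claim} is false in general. Its proof in
\cite{BK19} shows that
$\limsup r^{-1}\int_1^r\cN(t)t^{-1}dt\le4\g/\pi$, which is correct, and then
uses the existence of the limit of this mean. That limit need not exist.

\subsection{Asymptotics of resonances}
Theorem \ref{T1} comes from a description of the limits of the measures
$$
\mu_r=\frac1r\sum_\zeta\delta_{\zeta/r},
$$
where $\zeta$ runs over the zeros of $k^4D(k)$. Convergence of measures is
always tested on continuous functions of compact support. A \emph{limit
measure} of $H$ is the limit of a sequence $\mu_{r_n}$ with $r_n\to\iy$. Let
$\ell$ be the length measure on $\R\cup i\R$, and put
\begin{equation}
\nu_0=\frac\g\pi\,\ell,\qquad
\nu_\s=\nu_0+\s-b_\s(|k|)\,\ell|_{\pa\K_3},\qquad
\gM=\{\nu_\s:\ \s\text{ is admissible}\}.
\end{equation}

\begin{theorem}\label{T2}
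i) Let $p,q\in\cH_0$ satisfy \eqref{hull}. Then every sequence $\mu_{r_n}$,
$r_n\to\iy$, has a convergent subsequence, and all limit measures belong to
$\gM$.

ii) Fix any $p\in C^\iy_\g$. For generic $q\in C^\iy_\g$ the set of limit
measures is the whole of $\gM$. The same is true for generic
$(p,q)\in\cH_0\times\cH_0$.
\end{theorem}

Next we find all distributions that occur without passing to a subsequence.

\begin{theorem}\label{T3}
A measure $\nu$ equals $\lim_{r\to\iy}\mu_r$ for some $p,q\in\cH_0$ satisfying
\eqref{hull} iff $\nu=\nu_\s$, where
\begin{equation}\label{hom}
d\s(-te^{i\theta})=dt\,d\Delta(\theta),\qquad
\int\cos\theta\,d\Delta(\theta)\le\frac\g\pi,
\end{equation}
and $\Delta\ge0$ is a measure on $(0,\frac\pi2)$ invariant under
$\theta\mapsto\frac\pi2-\theta$. In this case
\begin{equation}\label{homN}
\lim_{r\to\iy}\frac{\cN(r)}r=\frac{4\g}\pi-
\int(\cos\theta+\sin\theta-1)\,d\Delta(\theta).
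\end{equation}
These limits fill the interval $[(2+\sqrt2)\g/\pi,\ 4\g/\pi]$.
\end{theorem}

In particular, resonances can fill all of $\K_3$ with positive angular
density. Our last result shows that the expected law is still the typical one
in the sense of measure.

\begin{theorem}\label{T4}
We have $\mu_r\to\nu_0$, and hence $\cN(r)=4\g r/\pi+o(r)$, in the following
cases.

i) The pair $p,q\in\cH_0$ satisfies \eqref{hull}, and each of the points
$0,\g$ has a neighborhood in which either $q\ge0\ge p$ a.e.\ or
$q\le0\le p$ a.e.

ii) The coefficients are $(p,q+tw)$, where $p,q,w\in\cH_0$ are fixed,
$w\ge0$, $0,\g\in\supp w$, and $t\in\R$ lies outside an exceptional set of
Hausdorff dimension zero.
\end{theorem}

\subsection{Historical review}
Resonances of higher order operators were first studied by Korotyaev
\cite{K19}, for order three. Badanin and Korotyaev treated order four on the
half-line \cite{BK17} and on the line \cite{BK19}. The result closest to ours
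is \cite[Theorem 1.3]{BK19}. It locates the individual large resonances, and
gives $\cN(r)\sim4\g r/\pi$, when $p'\in L^1(0,\g)$ and $p(+0)p(\g-0)\ne0$.
Our starting point, the identities of Lemma \ref{LD}, is a form of
\cite[Lemma 4.3]{BK19}.

For Schr\"odinger operators in higher dimensions, results for typical
potentials are due to Christiansen and Hislop \cite{CH05}, Dinh and Vu
\cite{DV14}, and Cunningham \cite{C26}, among others. The study of entire
functions through their scaling limits is Azarin's theory of limit sets
\cite{A09}. For balayage onto rays in this context see \cite{KK18}. Lemma
\ref{LBM} is a version of Simon's local Borg--Marchenko theorem \cite{S99},
and its proof adapts the idea of Bennewitz \cite{B01}. The proof of Theorem
\ref{T4} ii) is a monotonicity argument of the kind used for Wegner estimates.

The paper is organized in the following way. Section 2 contains estimates of
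two $2\times2$ reflection matrices $A^\pm$. In Section 3 we express $D$
through them and show that their diagonal entries cannot decay exponentially.
This determines the growth of $D$ outside $\K_3$. In Section 4 we prove the
statements valid for all coefficients, and Theorem \ref{T4}. The growth in
$\K_3$ is governed by $\det A^+\det A^-$, which can be exponentially small. We
use this in Section 5 to prove the generic statements, and in Section 6 to
prove Theorem \ref{T3}.

\section{Properties of the free resolvent}

\subsection{The well-known facts}
We use three results from function theory.

(F1) Let $u_n$ be subharmonic in a domain and locally uniformly bounded above.
Then either $u_n\to-\iy$ locally uniformly, or a subsequence converges in
$L^1_{loc}$ to a subharmonic function. If $u_n\to u$ in $L^1_{loc}$, then the
Riesz measures converge, and $\limsup u_n(k_n)\le u(k)$ whenever $k_n\to k$ in
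the domain \cite[Theorem 4.1.9]{H90}. The maximum principle gives the
following consequence: if $u_n\le o(1)$ locally uniformly and
$u_n(k_n)\to0$ for one such sequence, then $u_n\to0$ in $L^1_{loc}$.

(F2) Let $f\not\equiv0$ be bounded and analytic in $\Re k>0$. Then there is
$\tau\ge0$ such that $f(k)e^{\tau k}$ is bounded and
$r^{-1}\log|f(re^{i\theta})|\to-\tau\cos\theta$ for a.e.\ $\theta$
\cite{AH49}. By (F1), $r^{-1}\log|f(rk)|\to-\tau\Re k$ in $L^1_{loc}$. The
last statement is not affected by a translation of the half-plane.

(F3) The $L^2$ norm of a function of the Hardy class $H^2$ of a half-plane,
taken over any half-line in the closed half-plane, is at most an absolute
constant times its $H^2$ norm (Carleson's embedding theorem,
\cite[Ch.~II]{G07}). This applies to the Laplace transform
$\wh v(z)=\int_0^\iy e^{-zx}v(x)dx$ of $v\in L^2(\R_+)$, and to the Cauchy
integral of an $L^2$ density on a half-line.

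\subsection{The free resolvent}
For $k\in\ol\K_1\setminus\{0\}$ put
$$
s_1=-ik,\qquad s_2=k,\qquad m=m(k)=\min\{\Re k,\Im k\}=\min_j\Re s_j .
$$
The kernel of $(H_0-k^4)^{-1}$ is $R_0(x-y,k)$, where $R_0(\cdot,k)\in C^2(\R)$
and
\begin{equation}\label{R0}
R_0(x,k)=-\sum_{j=1,2}\frac{e^{-s_j|x|}}{4s_j^3},\qquad
|\pa^nR_0(x,k)|\le\frac12|k|^{n-3}e^{-m|x|},\quad n\le3 .
\end{equation}
With a pair $U=(p,q)$ we associate a bilinear form and an operator:
$$
U(f,g)=\int_\R(qfg-2pf'g')\,dx,\qquad (K_Uf)(x)=U(R_0(x-\cdot,k),f).
$$
Let $d_-(x)=x$, $d_+(x)=\g-x$ and $e_j^\pm=e^{-s_jd_\pm}$. We use two norms on
$C^1[0,\g]$,
$$
\|f\|_\pm=\max_{[0,\g]}e^{md_\pm}\big(|f|+|f'|/|k|\big).
$$
Then $\|e_j^\pm\|_\pm\le2$, and \eqref{R0} gives
\begin{equation}\label{K}
\|K_U\|_\pm\le\ve_U:=|k|^{-3}\|q\|_1+2|k|^{-1}\|p\|_1 .
\end{equation}
Hence for $R$ large and $k\in\Omega=\{k\in\ol\K_1:|k|\ge R\}$ we may define
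$$
T(f,g)=U\big(f,(I+K_U)^{-1}g\big),\qquad \psi_j^\pm=(I+K_U)^{-1}e_j^\pm,
$$
and the $2\times2$ matrices $A^\pm,Z$ with the entries
\begin{equation}
A^\pm_{jl}=T(e_j^\pm,e_l^\pm),\qquad
Z_{jl}=T(e_j^-,e_l^+)+\delta_{jl}E_j,\qquad E_j=4s_j^3e^{-\g s_j}.
\end{equation}
The reflection $x\mapsto\g-x$ of the coefficients interchanges $A^+$ and
$A^-$. Since $p,q$ are real and $s_1(k^*)=\ol{s_2(k)}$,
$s_2(k^*)=\ol{s_1(k)}$, we have
\begin{equation}\label{sym}
A^\pm_{11}(k^*)=\ol{A^\pm_{22}(k)},\qquad
A^\pm_{12}(k^*)=\ol{A^\pm_{21}(k)}.
\end{equation}

\subsection{Resolvent estimates}
Objects related to a second pair $\wt U$ carry a tilde.

\begin{lemma}\label{L1}
The following holds for $k\in\Omega$, with $R$ and all constants uniform for
$U,\wt U$ in bounded subsets of $\cH_0\times\cH_0$.

i) We have $T(f,g)=T(g,f)$ and
\begin{equation}\label{psi}
\|\psi_j^\pm-e_j^\pm\|_\pm=O(k^{-1}),\quad(\psi_j^\pm)''=O(k^2),\quad
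A^\pm=O(k^2),\quad Z=O(k^3e^{-\g m}).
\end{equation}
The matrices $A^\pm$ are analytic and $O(k^2)$ in the $1$-neighborhood of
$\Omega$ as well.

ii) We have $\|\wt\psi^\pm_j-\psi^\pm_j\|_\pm\le C\|\wt U-U\|_1$ and
\begin{equation}\label{pert}
\wt A^\pm_{jl}-A^\pm_{jl}=(\wt U-U)(\psi_j^\pm,\wt\psi_l^\pm).
\end{equation}
In particular, if $\wt U=U$ on the set $d_\pm<x_0$, then
\begin{equation}\label{loc}
\wt A^\pm-A^\pm=O(k^2e^{-2x_0m}).
\end{equation}
\end{lemma}

\begin{proof}
The estimates follow from \eqref{R0}, \eqref{K} and the Neumann series. In the
$1$-neighborhood of $\Omega$ we use the norm without weight, which costs a
factor $e^\g$ in \eqref{K}. Put $\phi=(I+K_U)^{-1}f$ and
$\chi=(I+K_{\wt U})^{-1}g$. Since $R_0$ is even, Fubini's theorem gives
$\wt U(K_U\phi,\chi)=U(\phi,K_{\wt U}\chi)$. Therefore
$$
\wt T(f,g)-T(g,f)=\wt U(\phi+K_U\phi,\chi)-U(\phi,\chi+K_{\wt U}\chi)
=(\wt U-U)(\phi,\chi).
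$$
Taking $\wt U=U$ we get $T(f,g)=T(g,f)$, and then \eqref{pert} follows.
\end{proof}

In the next lemma derivatives are taken in the sense of distributions on $\R$,
and $BV$ is the space of functions of bounded variation on $\R$.

\begin{lemma}\label{L2}
Let $\cR^\pm_{jl}=(s_j+s_l)\big(A^\pm_{jl}-U(e_j^\pm,e_l^\pm)\big)$, and let
$k\in\ol\K_1$ be large.

i) If $p,q\in C^\iy_\g$, then $A^\pm=O(k^{-n})$ for every $n$.

ii) If $p,q\in BV$, then $\cR^\pm=O(k)$.

iii) Fix $p$ with $p''\in BV$. Then $|\cR^\pm|\le C|k|^{-1}$ and
$|\wt\cR^\pm-\cR^\pm|\le C|k|^{-1}\|\wt q-q\|_{BV}$, uniformly for $q,\wt q$ in
bounded subsets of $BV$.
\end{lemma}

\begin{proof}
It suffices to consider $A^-$. We have
$A^-_{jl}=\sum_{n\ge1}(-1)^{n-1}t_n(U,\dots,U)$, where
$$
t_n(U_1,\dots,U_n)=U_1(e_j^-,K_{U_2}\cdots K_{U_n}e_l^-),\qquad
|t_n|\le4|k|^3\ve_{U_1}\cdots\ve_{U_n}.
$$
The multilinear form $t_n$ has a continuous kernel, so it is defined, with the
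same bound, when the coefficients are measures. Shifting all $U_i$ to the
right by $y$ multiplies $t_n$ by $e^{-(s_j+s_l)y}$. Differentiation at $y=0$
gives, for $BV$ coefficients,
\begin{equation}\label{shift}
(s_j+s_l)\,t_n(U_1,\dots,U_n)=\sum_{i=1}^nt_n(U_1,\dots,U_i',\dots,U_n).
\end{equation}
Note that $|s_j+s_l|\ge|k|$. Repeated use of \eqref{shift} gives i), and a
single use gives ii). For iii), write $U=(p,0)+(0,q)$ and expand $t_n$. We
apply \eqref{shift} once to each term containing $q$, and three times to the
term containing only $p$. This yields
$|(s_j+s_l)t_n|\le C^n|k|^{1-n}$, and we sum over $n\ge2$. The estimate of the
difference follows in the same way by multilinearity.
\end{proof}

\section{The determinant}

\subsection{Identities for the determinant}
For $k\in\Omega$ introduce the function
\begin{equation}\label{F}
F=\det\begin{pmatrix}A^-&Z\\Z^\top&A^+\end{pmatrix}
=\det A^-\det A^++O(k^{12}e^{-2\g m}).
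\end{equation}
The remainder is estimated by \eqref{psi}, since each of its terms contains an
entry of $Z$ and an entry of $Z^\top$.

\begin{lemma}\label{LD}
For $k\in\Omega$ we have $D(k)=1+O(k^{-1})$ and
\begin{equation}\label{Dik}
D(ik)=\frac{e^{-2i\g k}}{16k^6}\,D(k)\big(A^-_{11}A^+_{11}-Z_{11}^2\big),
\end{equation}
\begin{equation}\label{D-k}
D(-k)=-\frac{e^{2(1-i)\g k}}{256k^{12}}\,D(k)F(k).
\end{equation}
In particular, $F$ is symmetric. Moreover,
\begin{equation}\label{up}
|k^4D(k)|\le C(1+|k|)^4e^{u_0(k)},\qquad k\in\C .
\end{equation}
The estimates are uniform on bounded subsets of $\cH_0\times\cH_0$. For fixed
$r$ the measure $\mu_r$ depends continuously on $(p,q)\in\cH_0\times\cH_0$.
\end{lemma}

\begin{proof}
For large $k\in\ol\K_1$ we have $\log D=-\sum_{n\ge1}\frac1n\Tr(-Y_0)^n$, see
\cite[Lemma 4.2]{BK19}. By \eqref{R0}, $\Tr Y_0^n$ is a continuous $n$-linear
form in $U$, bounded by $\ve_U^n$. So on $\Omega$ the function $D$ is
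$1+O(k^{-1})$ uniformly, and it is continuous in $U$.

Replacing $k$ by $-k$ in \eqref{R0} changes the signs of $s_1$ and $s_2$.
Replacing $k$ by $ik$ amounts to changing the sign of $s_1$ only. The change
of sign of $s_j$ adds to $R_0(x-y,k)$ the kernel
$$
\frac{e^{s_j(x-y)}+e^{-s_j(x-y)}}{4s_j^3}
=\frac{e_j^+(x)e_j^-(y)+e_j^-(x)e_j^+(y)}{E_j}.
$$
Thus $Y_0(-k)-Y_0(k)$ has rank at most four. Let $\mathbf T$ be the matrix of
the form $T$ on $e_1^-,e_2^-,e_1^+,e_2^+$, let
$E=\operatorname{diag}(E_1,E_2)$ and
$J=\left(\begin{smallmatrix}0&E\\E&0\end{smallmatrix}\right)$. The Neumann
series shows that $T$ is the bilinear form of $V_1(I+Y_0)^{-1}V_2$. Using
$\det(I+XY)=\det(I+YX)$ we obtain
$$
\frac{D(-k)}{D(k)}=\det(I+J^{-1}\mathbf T)
=\frac{\det(J+\mathbf T)}{(E_1E_2)^2},
$$
which is \eqref{D-k}. The same computation with $j=1$ alone gives \eqref{Dik}.
These identities and the symmetry of $D$ give \eqref{up}, and the locally
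uniform continuity of $k^4D$ in $U$, for $|k|\ge R$. The maximum principle
extends both to $|k|\le R$. Hurwitz's theorem gives the continuity of $\mu_r$.
\end{proof}

\subsection{Lower bounds for the reflection matrices}

\begin{lemma}\label{LBM}
Let $0<x_0<\g$, and let $A^-(k)=O(e^{-2x_0m})$ on the ray $\arg k=\frac\pi4$.
Then $p=q=0$ a.e.\ on $(0,x_0)$.
\end{lemma}

\begin{proof}
For $s\in\C$ let $y(x,s)$ be the solution of $y''''+Vy=s^4y$ which equals
$e^{sx}$ for $x<0$. It is determined by the Volterra equation
$$
y(x)=e^{sx}-\int_0^x\big(q(t)S(x-t)y(t)+2p(t)S'(x-t)y'(t)\big)dt,
$$
where $S(x)=(\sinh sx-\sin sx)/(2s^3)$. Iteration shows that
$f(s)=e^{-sx}y(x,s)$ is entire of exponential type for each $x$. If
$\arg s=\pm\frac\pi4$, then $|S^{(n)}(x)|\le|s|^{n-3}e^{x\Re s}$. Hence
$f(s)\to1$ along these two rays.

Let $\arg k=\frac\pi4$. Then $s_1,s_2$ lie on the same two rays and
$\Re s_j=m$. The function $\psi_j^-=e_j^--K_U\psi_j^-$ solves the differential
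equation on $\R$. Computing it for $x<0$ from \eqref{R0} we find
$$
\psi_j^-(x)=y(x,-s_j)+\sum_{l=1,2}\frac{A^-_{lj}}{4s_l^3}\,y(x,s_l).
$$
Fix $x\in(0,x_0)$ and multiply by $e^{s_jx}$. The left side tends to $1$ by
\eqref{psi}, and the sum is $O(e^{-2(x_0-x)m})$. Hence $f\to1$ also along the
rays $\arg s=\pm\frac{3\pi}4$. By the Phragm\'en--Lindel\"of and Liouville
theorems $f\equiv1$. Therefore $q+2sp'+2s^2p=0$ on $(0,x_0)$ for all $s$, in
the sense of distributions, and so $p=q=0$ there.
\end{proof}

The next lemma relies on self-adjointness.

\begin{lemma}\label{Ldiag}
Let $p,q\in\cH_0$ satisfy \eqref{hull}. Then
$r^{-1}\log|A^\pm_{jj}(rk)|\to0$ in $L^1_{loc}(\K_1)$ as $r\to\iy$, for
$j=1,2$.
\end{lemma}

\begin{proof}
By reflection and \eqref{sym} it suffices to consider $f=-A^-_{22}$. Let
$k\ge R$ be real and $\psi=\psi_2^-$. The function $e_2^-=\psi+K_U\psi$ is
real, so $A^-_{22}=U(\bar\psi,\psi)+U(\ol{K_U\psi},\psi)$. Since
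$\Im R_0(x,k)=(4k^3)^{-1}\cos kx$, we get
\begin{equation}\label{opt}
\Im f(k)=\frac{|U(e^{ikx},\psi)|^2+|U(e^{-ikx},\psi)|^2}{8k^3}
\ge\frac{|A^-_{12}(k)|^2}{8k^3},\qquad k\ge R .
\end{equation}

We first show that $f$ cannot decay exponentially on both rays $\arg k=0$ and
$\arg k=\frac\pi4$. Otherwise, by \eqref{opt} and \eqref{sym}, the function
$e^{c(1-i)k}A^-_{12}(k)$ is bounded on $\pa\Omega$ for some $c>0$. By the
Phragm\'en--Lindel\"of theorem it is bounded in $\Omega$. On the ray
$\arg k=\frac\pi4$ we have $A^-_{11}=\ol{A^-_{22}}$, so the whole matrix $A^-$
decays exponentially there. By Lemma \ref{LBM} this contradicts \eqref{hull}.
In particular, $f\not\equiv0$.

We now use the sign in \eqref{opt} to pass from the quadrant to a half-plane.
The function $\xi(t)=\frac1\pi\arg f(t)\in[0,1]$ is smooth on $(R,\iy)$ off
the discrete set of zeros of $f$. Put
$$
g(k)=\exp\int_R^\iy\Big(\frac1{t-k}-\frac1t\Big)\xi(t)\,dt,\qquad\Im k>0 .
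$$
Then $0\le\arg g\le\pi$, and the Herglotz representations of $g$ and $-1/g$
give
\begin{equation}\label{herg}
|g(k)|^{\pm1}\le C(1+|k|^2)/\Im k .
\end{equation}
The quotient $\phi=f/g$ has real boundary values on $(R,\iy)$ off the zeros of
$f$. By reflection it extends to $\Re k>R$ with these points removed, and
$|\phi(k)|\le C|k|^4/|\Im k|$. Near a removed point $t_0$ we have
$|\phi(k)|\le C(t_0)|k-t_0|/|\Im k|$. Averaging the subharmonic function
$\log|\phi|$ over the disc with center $k$ and radius $|k-t_0|/2$, we see that
$\phi$ is bounded near $t_0$. Thus the singularities are removable. Averaging
over unit discs then gives $|\phi(k)|\le C|k|^4$ for $\Re k>R+1$.

Apply (F2) to $k^{-4}\phi$. Together with \eqref{herg} it gives $\tau\ge0$
such that $r^{-1}\log|f(rk)|\to-\tau\Re k$ in $L^1_{loc}(\K_1)$ and
$$
|f(k)|\le C|k|^6e^{-\tau\Re k}/\Im k,\qquad \Re k>R+1,\quad\Im k>0 .
$$
Suppose that $\tau>0$. Then $f$ decays exponentially on $\arg k=\frac\pi4$.
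Average $\log|f|$ over the unit disc centered at a large real $t$, using
$f=O(k^2)$ in its lower half. This gives $|f(t)|\le Ct^4e^{-\tau t/2}$, which
was excluded above. Hence $\tau=0$.
\end{proof}

\section{Estimates of the number of resonances}

\subsection{Limit measures}
The measure $\mu_r$ is the Riesz measure of the function
$$
u_r(k)=r^{-1}\log|(rk)^4D(rk)|,
$$
and $\nu_0$ is the Riesz measure of $u_0$.

\begin{lemma}\label{Lbal}
Let $u$ be subharmonic in $\C$, $u(k^*)=u(k)$, $u\le u_0$, and let $u=u_0$
outside $\ol\K_3$. Let $\nu$ be its Riesz measure. Then $\s=\nu|_{\K_3}$ is
admissible and $\nu=\nu_\s$.
\end{lemma}

\begin{proof}
Upper semicontinuity gives $u(0)=0$. By Jensen's formula,
$\nu\{|k|\le t\}\le Ct$, and the area integral of $|u|$ over $|k|<t$ is at
most $Ct^3$. Let $\phi$ be a bounded harmonic function in $\K_3$ with
continuous, compactly supported boundary values. Reflection across the two
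sides shows that $\phi=O(|k|^{-2})$ and $\nabla\phi=O(|k|^{-3})$ at infinity.
The function $\phi_\ve(k)=\phi(k-\ve(1+i))$ is harmonic near $\ol\K_3$, which
contains the support of $u-u_0$. Take $\chi\in C_0^\iy(\C)$ equal to $1$ near
$0$, and put $\chi_t=\chi(\cdot/t)$. Then
$$
2\pi\int\chi_t\phi_\ve\,d(\nu-\nu_0)
=\int(u-u_0)\nabla^2(\chi_t\phi_\ve)=O(t^3\cdot t^{-4}).
$$
Let $t\to\iy$ and then $\ve\to0$. By dominated convergence,
$\int\phi\,d(\nu-\nu_0)=0$. By Poisson's formula and the symmetry of $\s$,
this means that $\nu+b_\s(|k|)\ell=\nu_0$ on $\pa\K_3$. Since $\nu\ge0$, we
get $b_\s\le\g/\pi$ almost everywhere, and then everywhere by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} i)]
By Lemma \ref{LD}, $u_r\le u_0+o(1)$ locally uniformly, and $u_r\to0$ in
$\K_1$. By (F1), every sequence $u_{r_n}$ has a subsequence converging to a
subharmonic function $u\le u_0$, and $u=0$ in $\K_1$. We may assume that this
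convergence, and that in Lemma \ref{Ldiag}, hold almost everywhere. For
$k\in\K_1$ the term $Z_{11}(rk)$ is exponentially small, so \eqref{Dik} gives
$u(ik)=2\g\Im k=u_0(ik)$. Thus $u=u_0$ a.e.\ in $\K_2$, and by symmetry in
$\K_4$. Subharmonic functions that agree a.e.\ agree everywhere, so Lemma
\ref{Lbal} applies.
\end{proof}

\subsection{The counting function}
Let $\dD$ be the open unit disc, and let $\omega(z)$ be the harmonic measure
of $\dD\cap\pa\K_3$ in $\K_3$. By inversion, $\omega=\frac12$ on the arc
$\Gamma=\K_3\cap\pa\dD$. Hence $\omega\ge\frac12$ in $\K_3\cap\ol\dD$, and
$\s(\ol\dD)\le2\int\omega\,d\s\le4\g/\pi$ for admissible $\s$. By scaling,
such measures are finite on all bounded sets. The definition of $\nu_\s$ gives
\begin{equation}\label{disc}
\nu_\s(\ol\dD)=\frac{4\g}\pi+\s(\ol\dD)-\int\omega\,d\s,\qquad
\nu_\s(\dD)=\frac{4\g}\pi+\s(\dD)-\int\omega\,d\s .
\end{equation}

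\begin{proof}[Proof of Theorem \ref{T1} i), iii)]
i) Let $\s$ be admissible. Sweep $\s|_{\ol\dD}$ onto the boundary of
$\K_3\cap\dD$, and let $\s'$ be the part of the resulting measure on $\Gamma$.
The Poisson kernel in \eqref{adm} is positive and harmonic in $\K_3$. Hence
$b_{\s'}\le b_\s$, and $\s'$ is admissible. The bounded harmonic function
$1-\omega$ equals $\frac12$ on $\Gamma$ and $0$ on the two radii. Therefore
$$
\nu_\s(\ol\dD)-\frac{4\g}\pi\le\int_{|z|\le1}(1-\omega)\,d\s
=\frac{\s'(\Gamma)}2\le\vk\g .
$$
Sweeping $\s|_{\{|z|\ge1\}}$ onto the boundary of $\K_3\setminus\ol\dD$, we
get in the same way
$$
\frac{4\g}\pi-\nu_\s(\dD)\le\int_{|z|\ge1}\omega\,d\s\le\vk\g .
$$
If $\mu_{r_n}\to\nu_\s$, then all limit points of $\cN(r_n)/r_n$ lie between
$\nu_\s(\dD)$ and $\nu_\s(\ol\dD)$. So Theorem \ref{T2} i) gives \eqref{two}.
It also gives the statement about sectors, because $\nu_\s=\nu_0$ outside
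$\ol\K_3$ and $\nu_\s(\{0\})=0$.

iii) Let $\g=1$. For a mass $M$ at $-e^{i\pi/4}$, condition \eqref{adm} reads
$2Mt\le1+t^4$ for all $t>0$. It holds for $M=2\cdot3^{-3/4}$, which gives the
lower bound.

Now let $\s$ be any admissible measure on $\Gamma$. Put $s=\Im z^2\in(0,1]$
and $c=(t^2+t^{-2})/2$. After averaging the kernel over $z$ and $z^*$,
condition \eqref{adm} becomes
$$
\int\frac{s\,d\s}{s^2+c^2-1}\le\frac tc .
$$
For $t=1$ this says $\int s^{-1}d\s\le1$. We integrate the relation
$$
\frac{c-1}{c+1}\cdot\frac1s+\frac{2c^2}{c+1}\cdot\frac s{s^2+c^2-1}-1
=\frac{(1-s)(s-c+1)^2}{s(s^2+c^2-1)}\ge0
$$
and obtain $\s(\Gamma)\le(c-1+2ct)/(c+1)$. The choice $t^2=\frac35$,
$c=\frac{17}{15}$ gives the upper bound.
\end{proof}

\subsection{Monotone perturbations}

\begin{proof}[Proof of Theorem \ref{T4}]
Under \eqref{hull} it suffices to prove that
\begin{equation}\label{low}
|\det A^\pm(n(1+i))|\ge e^{-o(n)},\qquad n\in\N,\quad n\to\iy .
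\end{equation}
Indeed, then \eqref{F} and \eqref{D-k} show that $u_r-u_0\to0$ at the points
$-(1+i)[r]/r$. As $u_0$ is harmonic in $\K_3$, (F1) gives $u_r\to u_0$ there.
The other quadrants were treated in the proof of Theorem \ref{T2} i).

We consider $A^-$. For $k=n(1+i)$ the kernel $R_0$ is real. So the matrix
$\mathbf A$ of the form $T$ on the functions $e^{-nx}\cos nx$,
$e^{-nx}\sin nx$ is real, $\mathbf A^\top=\mathbf A$, and
$\det A^-=-4\det\mathbf A$. Let the coefficients be $U_0+tU_1$, where $t$ runs
over a bounded interval and $U_1=(p_1,q_1)$ satisfies $q_1\ge0\ge p_1$ and
$0\in\supp U_1$. By \eqref{pert} and \eqref{psi}, for a unit vector
$\xi\in\R^2$ we have
$$
\frac d{dt}(\mathbf A\xi,\xi)=\int(q_1\psi^2+2|p_1|\psi'^2)\,dx,
$$
where $\psi$ is real and, with some phases $\alpha,\alpha'$,
$$
\psi=e^{-nx}\big(\cos(nx+\alpha)+O(n^{-1})\big),\qquad
\psi'=\sqrt2\,ne^{-nx}\big(\cos(nx+\alpha')+O(n^{-1})\big).
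$$
Restrict the integral to $[0,\ve]$ and use the Riemann--Lebesgue lemma. For
each $\ve>0$ and all large $n$ we get
\begin{equation}\label{mono}
d\mathbf A/dt\ge c_\ve e^{-2\ve n}I,\qquad c_\ve>0 .
\end{equation}

i) Take $U_0=0$, and let $\pm U_1$ be the restriction of $(p,q)$ to a small
interval $[0,x_0]$. Integrate \eqref{mono}, with $\ve<x_0$, from $0$ to
$\pm1$. By \eqref{loc}, the rest of $(p,q)$ changes $\mathbf A$ by
$O(n^2e^{-2x_0n})$. Hence both eigenvalues of $\mathbf A$ are at least
$\frac12c_\ve e^{-2\ve n}$ in modulus, and \eqref{low} follows.

ii) Take $U_0=(p,q)$ and $U_1=(0,w)$. By \eqref{mono}, each of the two ordered
eigenvalues of $\mathbf A$ is smaller than $e^{-3\ve n}$ in modulus only on a
$t$-interval of length $O(e^{-\ve n})$. The points lying in infinitely many of
these intervals form a set of Hausdorff dimension zero. We take the union of
these sets over $\ve=1/j$ and over a sequence of intervals exhausting $\R$,
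and add the at most two values of $t$ for which \eqref{hull} fails.
\end{proof}

\section{Operators with prescribed resonances}

The reflection matrix of a potential concentrated at one point has rank one.
We add a narrow bump near $x=0$ to a given potential, and then correct it so
that $F$ acquires prescribed zeros. We begin with the linearized problem.

\subsection{The linear problem}
Let $H^2(\K_1)$ be the space of analytic functions in $\K_1$ whose $L^2$ norms
over the rays $\arg k=\theta$ are bounded. Its norm $\|\cdot\|$ is that of
$L^2(\pa\K_1)$. For $v\in L^2(\R_+)$ put
$$
(L_\beta v)(k)=\wh v(2s_1)+\wh v(2s_2)-2\beta\,\wh v(s_1+s_2).
$$

\begin{lemma}\label{LM}
For $\beta=1$ and $\beta=\sqrt2$ the operator
$L_\beta:L^2(\R_+)\to H^2(\K_1)$ is an isomorphism. The function $v$ is real
iff $L_\beta v$ is symmetric.
\end{lemma}

\begin{proof}
Put $z=s_1+s_2=(1-i)k$. Then $|\arg z|<\frac\pi4$, $2s_1=(1-i)z$ and
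$2s_2=(1+i)z$. Write $\alpha=\frac12+it$. By the Paley--Wiener theorem for a
strip, applied in the variable $\log z$, the space $H^2(\K_1)$ consists of the
functions $\int_\R z^{-\alpha}g(t)dt$ with $e^{\pi|t|/4}g\in L^2(\R)$, and the
norms are equivalent. Also $v(x)=\int_\R x^{\alpha-1}f(t)dt$ with
$\|v\|_2^2=2\pi\|f\|_2^2$. In these representations $L_\beta$ is
multiplication by
$$
2\Gamma(\alpha)\Big(2^{-\alpha/2}\cos\frac{\pi\alpha}4-\beta\Big).
$$
Since $|\Gamma(\alpha)|^2=\pi/\cosh\pi t$, the modulus of this function is
comparable to $e^{-\pi|t|/4}$ for large $|t|$. It remains to check that
$\cos(\pi\alpha/4)\ne\beta2^{\alpha/2}$, and we may assume $t\ge0$. For $t=0$
the left side is less than $1$ and the right side is greater than $1$. For
$0<t\le9$ their imaginary parts are negative and positive, respectively. For
$t>9$ the modulus of the left side exceeds $\sinh7$, while that of the right
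side is less than $2$. The last assertion follows from
$(L_\beta\bar v)(k)=\ol{(L_\beta v)(k^*)}$.
\end{proof}

\subsection{Interpolation}
Let $\s=\sum_{j\ge1}\s_j\delta_{-z_j}$, $z_j\in\K_1$, be a symmetric measure
with finitely many atoms, such that
\begin{equation}\label{strict}
\pi\sup_{t>0}b_\s(t)<\g .
\end{equation}
Choose $z_0\in e^{i\pi/4}\R_+$ different from all these $z_j$. For large $r$
put $n_j=2[r\s_j/2]$ and
$$
B^\circ(k)=\prod_{j\ge1}
\Big(\frac{k^2-r^2z_j^2}{k^2-r^2\bar z_j^2}\Big)^{n_j},\qquad
B(k)=B^\circ(k)\Big(\frac{k^2-r^2z_0^2}{k^2-r^2\bar z_0^2}\Big)^2 .
$$
These are symmetric Blaschke products in $\K_1$, equal to $1$ at $0$ and at
$\iy$. There are $O(r)$ factors. Each of them differs from its value at $0$ by
$O(|k|^2/r^2)$, and from $1$ by $O(r^2/|k|^2)$. Hence
\begin{equation}\label{1-B}
|1-B(k)|\le C\min\{1,\ |k|^2/r,\ r^3/|k|^2\},\qquad k\in\ol\K_1 .
\end{equation}
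Fix $a>\max\{R,1\}$ and introduce the closed sectors
$$
Q_\theta=a(1+i)+\{k:\theta\le\arg k\le\tfrac\pi2-\theta\},\qquad Q=Q_0 .
$$
We claim that there are $\theta>0$ and $\g_0\in(0,\g)$ such that, for large
$r$, the zeros of $B$ in $\K_1$ lie inside $Q_\theta$ and
\begin{equation}\label{1/B}
|B(k)|^{-1}\le e^{2\g_0m(k)},\qquad k\in\pa Q\cup\pa Q_\theta .
\end{equation}
To see this, add to $\s$ a small atom at $-z_0$, so that the new measure $\s'$
still satisfies \eqref{strict}. For $\zeta=k/r$ the inequality
$\log(1+x)\le x$ gives
$$
-\log|B(k)|\le r\int\frac{2\Im\zeta^2\,\Im z^2}{|\zeta^2-z^2|^2}\,d\s'(z)
\le m(k)\int\frac{4|\zeta|\,\Im z^2}{|\zeta^2-z^2|^2}\,d\s'(z).
$$
The last integral is $O(|\zeta|)$ for small $\zeta$. If $\arg\zeta$ is within
$2\theta$ of $0$ or $\frac\pi2$ and $\theta$ is small, the integral is at most
$(1+C\theta)2\pi b_{\s'}(|\zeta|)$. For large $r$ these two cases cover both
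contours, and \eqref{1/B} follows. In particular, $1/B$ is bounded on $\pa Q$
uniformly in $r$, because $m=a$ there.

For $G$ analytic on $Q$, let $\Lambda G$ be $B$ times the sum of the principal
parts of $G/B$ in $Q$. Then $\Lambda$ is a projection onto a finite
dimensional space of rational functions in $H^2(\K_1)$. It preserves symmetry,
and $\Lambda G=0$ iff $G/B$ is analytic on $Q$.

Fix $\g_1\in(\g_0,\g)$. A family of analytic functions on $Q$, depending on
$r$, is called \emph{negligible} if it is a sum $G_1+G_2$ of analytic
functions such that, for some $N$,
$$
|G_1|\le C_nr^N|k|^{-n}\quad\forall\ n,\qquad
|G_2|\le Cr^N|k|^Ne^{-2\g_1m}.
$$
This property is preserved under multiplication by analytic functions that are
polynomially bounded in $r$ and $k$.

\begin{lemma}\label{LI}
i) If $|G|\le\alpha_1|k|^{-1}+\alpha_2+\alpha_3|k|$ on $Q$, then
$$
\|\Lambda G\|\le C(\alpha_1r^{-1/4}+\alpha_2r+\alpha_3r^3).
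$$

ii) If $G$ is negligible, then $\|\Lambda G\|=O(r^{-n})$ for every $n$.
\end{lemma}

\begin{proof}
The function $f=G(1-B)^n/B$ has the same principal parts as $G/B$. Let $Q'$ be
$Q$ or $Q_\theta$. If $f\to0$ at infinity in $Q'$, then outside $Q'$ the sum
of these principal parts equals
$\frac1{2\pi i}\int_{\pa Q'}f(\zeta)(k-\zeta)^{-1}d\zeta$. Since $|B|=1$ on
$\pa\K_1$, (F3) yields
$$
\|\Lambda G\|\le C\|G(1-B)^n/B\|_{L^2(\pa Q')}.
$$
For i) take $n=1$ and $Q'=Q$. By \eqref{1-B}, the norms of $(1-B)/k$, $1-B$
and $k(1-B)$ in $L^2(\pa Q)$ are $O(r^{-1/4})$, $O(r^{3/4})$ and $O(r^{9/4})$.

For ii) take $Q'=Q$ for $G_1$ and $Q'=Q_\theta$ for $G_2$. In $Q_\theta$ we
have $m\ge c|k|$. So by \eqref{1/B}, in both cases $r^{-N}G_j/B$ decays on
$\pa Q'$ faster than any power of $k$, uniformly in $r$. It remains to use
$|1-B|^n\le C^nr^{-n}|k|^{2n}$.
\end{proof}

\subsection{The nonlinear problem}

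\begin{proposition}\label{P}
Let $p,q_0\in C^\iy_\g$ and $n\in\N$. Let $\s$ be a symmetric measure on
$\K_3$ with finitely many atoms, satisfying \eqref{strict}. Then for all large
$r$ there are $q_r\in C^\iy_\g$ such that $\|q_r-q_0\|_{C^n}\to0$, and the
measure $\mu_r$ of the pair $(p,q_r)$ tends to $\nu_\s$ as $r\to\iy$.
\end{proposition}

\begin{proof}
\emph{Step 1: the family of potentials.} Put
$$
\delta=r^{-2},\qquad h=r^{-6},\qquad c_+=h^{n+3},\qquad c_-=h^3c_+ .
$$
Fix $\rho\in C_0^\iy(0,1)$ with $\rho\ge0$, $\int\rho=1$, and let
$\rho_h(x)=h^{-1}\rho(x/h)$. Let $X$ be the finite dimensional real space of
symmetric functions in the range of $\Lambda$. For $g\in X$ with
$\|g\|\le\delta$ define
$$
v=\rho_h*\big(1_{[0,\g_1]}L_1^{-1}g\big),\qquad
q=q_0+c_-(\rho_h+v)+c_+\rho_h(\g-\cdot).
$$
By Lemma \ref{LM}, $v$ is real and $\|v\|_1\le C\delta$. For large $r$ we have
$q\in C^\iy_\g$, $\|q-q_0\|_1\le Cc_+$ and
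$\|q-q_0\|_{C^n}\le Cc_+h^{-n-1}\to0$. We choose $R$ and $a$ to serve all
these potentials. All estimates below are uniform in $g$, $r$ and $k\in Q$.
The sign $\simeq$ denotes equality up to a negligible family.

The cutoff at $\g_1$ changes the Laplace transforms in $L_1$ by
$O(e^{-2\g_1m})$. The convolution multiplies them by $1+O(h|k|)$. Thus
\begin{equation}\label{Lv}
L_1v\simeq g+O(h|k|).
\end{equation}

\emph{Step 2: the reflection matrices.} Let $A^\pm$ and $F$ correspond to
$(p,q)$. Let $\varphi^\pm$ be the column $(\psi_1^\pm,\psi_2^\pm)^\top$ for
the pair $(p,q_0)$. We compare the two pairs by Lemma \ref{L1} ii). The
reflection matrices of $(p,q_0)$ are negligible by Lemma \ref{L2} i). The
contribution of the right bump to $A^-$ is $O(e^{-2\g_1m})$, so it is
negligible too. With $\eta=\varphi^-(0)=(1,1)^\top+O(k^{-1})$ we obtain
\begin{equation}\label{A-}
\frac{A^-}{c_-}\simeq\int(\rho_h+v)\varphi^-(\varphi^-)^\top dx+O(c_+)
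=\eta\eta^\top+\int v\varphi^-(\varphi^-)^\top dx+O(h|k|).
\end{equation}
The middle expression is bounded, and $\det\eta\eta^\top=0$. Hence
\begin{equation}\label{detA-}
\begin{aligned}
\frac{\det A^-}{c_-^2}&\simeq
\int v\,(\eta_2\varphi_1^--\eta_1\varphi_2^-)^2dx+O(\delta^2+h|k|)\\
&=L_1v+O\big(\delta|k|^{-1}+\delta^2+h|k|\big),
\end{aligned}
\end{equation}
and the right side is both $O(1)$ and $O(\delta+h|k|)$. Similarly,
\begin{equation}\label{A+}
\frac{A^+}{c_+}\simeq P+O(h^3),\qquad
P=\int\rho_h(\g-x)\varphi^+(\varphi^+)^\top dx .
\end{equation}
We have
$$
\det P=\frac12\iint\rho_h(\g-x)\rho_h(\g-y)
\big(\varphi_1^+(x)\varphi_2^+(y)-\varphi_2^+(x)\varphi_1^+(y)\big)^2dx\,dy .
$$
By \eqref{psi}, the expression in parentheses is $O(h|k|)$ and equals
$(y-x)w+O(h^2|k|^2)$. Here $w=(1+i)k+O(1)$ is the Wronskian of
$\varphi^+_1,\varphi^+_2$ at $\g$. With
$\varrho=\iint(x-y)^2\rho(x)\rho(y)\,dx\,dy>0$ we get
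\begin{equation}\label{detA+}
\frac{\det A^+}{i\varrho\,c_+^2h^2k^2}\simeq1+O\big(|k|^{-1}+h|k|\big).
\end{equation}
The function $\Phi_g=F/(i\varrho\,c_-^2c_+^2h^2k^2)$ is symmetric. Combining
\eqref{F}, \eqref{Lv}, \eqref{detA-} and \eqref{detA+} we arrive at
\begin{equation}\label{Phi}
\Phi_g\simeq g+O\big(\delta|k|^{-1}+\delta^2+h|k|\big).
\end{equation}

\emph{Step 3: a fixed point.} The map
$g\mapsto g-\Lambda(\Phi_g-\delta^2B^\circ)$ is continuous and takes values in
$X$. Since $\Lambda g=g$ and $|B^\circ|\le1$, Lemma \ref{LI} and \eqref{Phi}
bound the norm of its values by
$$
C(\delta r^{-1/4}+\delta^2r+hr^3)+O(r^{-3})=O(\delta r^{-1/4}).
$$
So for large $r$ it maps the ball $\|g\|\le\delta$ into itself. By Brouwer's
theorem it has a fixed point $g$. Let $q_r$ be the corresponding potential.
Then $(\Phi_g-\delta^2B^\circ)/B$ is analytic on $Q$. Hence
$\Psi=\Phi_g/B^\circ$ is analytic on $Q$ and $\Psi(rz_0)=r^{-4}$.

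\emph{Step 4: the limit.} We have $|\Phi_g|\le Cr^N|k|^{10}$ for some $N$.
Moreover, $|B^\circ|\ge c>0$ on $\pa Q$ and $B^\circ(\iy)=1$. By the maximum
principle, $|\Psi|\le Cr^N|k|^{11}$ in $Q$. Now (F1) gives
$r^{-1}\log|\Psi(rk)|\to0$ in $L^1_{loc}(\K_1)$. Thus $\Psi$ has $o(r)$ zeros
in $rS$ for any compact set $S\subset\K_1$. By \eqref{D-k}, $\mu_r\to\s$ in
the open quadrant $\K_3$.

By \eqref{A-} and \eqref{A+}, $A^\pm_{11}(rk)=c_\pm(1+o(1))$ locally uniformly
in $\K_1$. So \eqref{Dik} and symmetry give $u_r\to u_0$ in
$\K_1\cup\K_2\cup\K_4$, where $u_r$ is built from $(p,q_r)$. The estimate
\eqref{up} is uniform in $r$. By (F1) and Lemma \ref{Lbal}, $\mu_r\to\nu_\s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} ii)]
The measures $\nu_\s$ with $\s$ as in Proposition \ref{P} are dense in $\gM$.
Indeed, restrict an admissible measure to symmetric compact sets exhausting
$\K_3$. Then $b_\s$ converges monotonically, and $\nu_\s$ converges. Next
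multiply the restriction by $1-\ve$. Finally approximate it by symmetric
measures with finitely many atoms on the same compact set. In the last step
$b_\s$ converges uniformly on $\R_+$, so \eqref{strict} is preserved.

The space of locally finite positive measures on $\C$ is separable and
metrizable. Take a countable base of its topology. For each member $O$ of the
base which meets $\gM$, and each $j\in\N$, consider the set of $q\in C^\iy_\g$
such that $\mu_r\in O$ for some $r>j$. This set is open by Lemma \ref{LD} and
dense by Proposition \ref{P}. Condition \eqref{hull} also holds on a countable
intersection of open dense sets. By Baire's theorem, a generic $q$ lies in all
these sets. For such $q$ every element of $\gM$ is a limit measure, and by i)
there are no others. The same proof works in $\cH_0\times\cH_0$, where the
smooth pairs are dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} ii)]
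Let $q$ be as in Theorem \ref{T2} ii), and let $\s$ be an admissible measure
on the unit circle. Choose $r_n$ with $\mu_{r_n}\to\nu_\s$. For $t\ne1$ we
have $\cN(tr_n)/(tr_n)\to\nu_\s(t\dD)/t$. By \eqref{disc}, this number tends
to $4\g/\pi\pm\s(\K_3)/2$ as $t\to1\pm0$. It remains to take the supremum over
$\s$.
\end{proof}

\section{Asymptotics of the resonances}

\subsection{A degenerate family of coefficients}
To prove Theorem \ref{T3} we must control $F$ at all scales simultaneously.
Instead of a bump, we use coefficients for which the leading term of $A^-$ has
rank one.

\begin{lemma}\label{Lall}
Let $G\in H^2(\K_1)$ be symmetric. Then there are $p,q\in\cH_0$ satisfying
\eqref{hull}, and $c\ne0$, such that
\begin{equation}\label{Fall}
F(k)=\big(c+O(k^{-1})\big)G(k)+O(k^{12}e^{-2\g m})
\end{equation}
for all $k\in\K_1$ with $m(k)$ large enough.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, $\chi=1$ on $[0,\g]$ and $\chi=0$ on $[\g+1,\iy)$. For
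real $v\in L^2(\R_+)$ with $\|v\|_2\le1$ put
$$
\wt p(x)=(\sqrt2-1)x^2\chi(x),\qquad
\wt q(x)=\Big(2\sqrt2-1+\int_0^xv\Big)\chi(x),\qquad x>0,
$$
and $\wt p=\wt q=0$ for $x<0$. Let $p,q$ be the restrictions of $\wt p,\wt q$
to $[0,\g]$. They satisfy \eqref{hull}. We work in the quadrant $Q$, with $a$
large and $\cos2\g a\ne0$.

Lemma \ref{L2} ii) and an integration by parts give
$A^+_{jl}=-2\wt p(\g)s_js_l/(s_j+s_l)+O(1)$. Since
$(s_1+s_2)^2=2s_1s_2$, we get
\begin{equation}\label{jump}
\det A^+=-\wt p(\g)^2s_1s_2\big(1+O(k^{-1})\big).
\end{equation}
Let $\wt\cR^-$ be the remainder from Lemma \ref{L2} for $(\wt p,\wt q)$. Part
iii) of that lemma applies to it, with $\g+1$ in place of $\g$. By
\eqref{loc}, for $z=s_j+s_l$ we have
$$
zA^-_{jl}=2\sqrt2-1-4(\sqrt2-1)\frac{s_js_l}{z^2}+f_{jl}+O(k^3e^{-2\g m}),
\qquad f_{jl}=\wh v(z)+\wt\cR^-_{jl}.
$$
The constant term equals $\sqrt2$ for $j=l$ and $1$ for $j\ne l$. Hence
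\begin{equation}\label{Gv}
\begin{gathered}
4s_1s_2\det A^-=G_v+O(k^6e^{-2\g m}),\\
G_v=(\sqrt2+f_{11})(\sqrt2+f_{22})-2(1+f_{12})^2
=\sqrt2\,L_{\sqrt2}\,v+\Theta_v .
\end{gathered}
\end{equation}
Here $\Theta_v$ is symmetric. It is the sum of
$\wh v(2s_1)\wh v(2s_2)-2\wh v(s_1+s_2)^2$ and of terms containing an entry of
$\wt\cR^-$.

Put $\tau_j=\pi(j-\frac12)/(\sqrt2\g)$, and consider the symmetric Blaschke
products
$$
B_n(k)=\prod_{j\ge n}\frac{\tau_j^2+ik^2}{\tau_j^2-ik^2},\qquad
B_1(k)=\frac{\cos((1-i)\g k)}{\cos((1+i)\g k)} .
$$
The formula for $B_1$ shows that $|B_n|\ge|B_1|\ge c_0>0$ on $\pa Q$, and that
$|B_n|\le C_ne^{-2\g m}$ in $Q$. Since $B_n\to1$ pointwise, we have
$\eta_n:=\|(1-B_n)/k\|_{L^2(\pa Q)}\to0$. In $Q$ we have
$|\wh v(s_j+s_l)|\le\|v\|_2$. So (F3) and Lemma \ref{L2} iii) give, for
$\|v\|_2,\|w\|_2\le\delta\le1$,
\begin{equation}\label{contr}
\begin{aligned}
\|(1-B_n)\Theta_v\|_{L^2(\pa Q)}&\le C(\delta^2+\eta_n),\\
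\|(1-B_n)(\Theta_v-\Theta_w)\|_{L^2(\pa Q)}&\le C(\delta+\eta_n)\|v-w\|_2 .
\end{aligned}
\end{equation}

Let $f$ be analytic on $Q$, with bounded $L^2$ norms over the half-lines in
$Q$. Put
$$
(\cE f)(k)=1_Q(k)f(k)-\frac{B_n(k)}{2\pi i}
\int_{\pa Q}\frac{f(\zeta)\,d\zeta}{B_n(\zeta)(\zeta-k)},\qquad
k\in\K_1\setminus\pa Q .
$$
The jumps of the two terms across $\pa Q$ cancel, so $\cE f$ is analytic in
$\K_1$. By (F3), $\cE f\in H^2(\K_1)$ and $\|\cE f\|\le C\|f\|_{L^2(\pa Q)}$,
with $C$ independent of $n$. The operator $\cE$ preserves symmetry. Consider
the equation
$$
\sqrt2\,L_{\sqrt2}\,v=\ve G-\cE\big((1-B_n)\Theta_v\big).
$$
Choose $\delta$ small, and then $n$ large and $\ve>0$ small. By Lemma \ref{LM},
\eqref{contr} and the contraction principle, there is a real solution with
$\|v\|_2\le\delta$. For $m\ge a+1$ we have $f-\cE f=O(|B_n|)$. Therefore
$$
G_v=\ve G+O(|B_n|)=\ve G+O(e^{-2\g m}),\qquad m\ge a+1 .
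$$
Together with \eqref{F}, \eqref{jump} and \eqref{Gv} this gives \eqref{Fall},
with $c=-\ve\wt p(\g)^2/4$.
\end{proof}

\subsection{Angular densities}

\begin{proof}[Proof of Theorem \ref{T3}]
For a symmetric measure $d\s=dt\,d\Delta(\theta)$, the formula
$$
\int_0^\iy\frac{x^2dx}{x^4-2x^2\cos2\theta+1}=\frac\pi{4\sin\theta}
$$
gives $b_\s\equiv\int\cos\theta\,d\Delta$. So the inequality in \eqref{hom} is
exactly admissibility.

Suppose that $\mu_r\to\nu$. Then $\nu(tS)=t\nu(S)$ for all Borel sets $S$ and
all $t>0$. By Theorem \ref{T2} i), $\nu=\nu_\s$ with $\s$ as in \eqref{hom}.
Computing $\nu_\s(\dD)$ we get \eqref{homN}. We have
$1\le\cos\theta+\sin\theta\le\sqrt2$ and
$\int(\cos\theta+\sin\theta)d\Delta\le2\g/\pi$. Hence the limit lies in the
stated interval. Point masses at $\theta=\frac\pi4$ give all of its points.

Conversely, let $\s$ satisfy \eqref{hom}. For $k=x+iy\in\K_1$ consider the
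Green potential
$$
W(k)=\int\log\Big|\frac{k^2-\bar z^2}{k^2-z^2}\Big|\,d\s(z)
=2\pi\int\min\{x\sin\theta,\ y\cos\theta\}\,d\Delta(\theta).
$$
It suffices to check the second equality for a single ray. Then the difference
of the two sides is harmonic, homogeneous of degree one and zero on both axes,
so it vanishes. Thus $W$ is concave, and $W\le2\g m$ by \eqref{hom}.

Let $M$ be the total mass of $\Delta$. If $M=0$, put $B_*=1$. Otherwise choose
a sequence $\theta_j\in(0,\frac\pi2)$ equidistributed with respect to
$\Delta/M$, put $\zeta_j=2jM^{-1}e^{i\theta_j}$, and define
$$
B_*(k)=\prod_{j\ge1}
\frac{(k^2-\zeta_j^2)(k^2+\bar\zeta_j^2)}{(k^2-\bar\zeta_j^2)(k^2+\zeta_j^2)} .
$$
The rescaled counting measures of the points $-\zeta_j,-\zeta_j^*$ converge to
$\s$, and their mass in $|z|<t$ is at most $Mt$. The Green potential of a test
function is continuous in the closed quadrant and is $O(|z|^{-2})$. Hence
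$r^{-1}\log|B_*(rk)|\to-W(k)$ in the sense of distributions, and by (F1) in
$L^1_{loc}(\K_1)$.

Apply Lemma \ref{Lall} to $G=B_*/(1+(1-i)k)$. Let $u$ be any limit of a
sequence $u_{r_n}$ for the resulting operator. As in the proof of Theorem
\ref{T2} i), $u=u_0$ outside $\ol\K_3$. Pass to a subsequence converging
almost everywhere. By \eqref{Fall} and \eqref{D-k},
\begin{equation}\label{uW}
u(-k)\le u_0(-k)-W(k),\qquad k\in\K_1,
\end{equation}
with equality where $W<2\g m$.

The set $S\subset\ol\K_1$ on which $W=2\g y$ is a closed sector containing
$\R_+$, because $2\g y-W\ge0$ is convex and homogeneous. In the interior of
$\ol\K_2\cup(-S)$ the subharmonic function $u(k)+2\g\Re k$ is nonpositive by
\eqref{uW}, and it vanishes in $\K_2$. By the maximum principle it vanishes
identically there. So \eqref{uW} is an equality a.e.\ on $S$. By symmetry the
same holds on the set where $W=2\g x$. Thus \eqref{uW} is an equality in all
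of $\K_1$, and the Riesz measure of $u$ in $\K_3$ is $\s$. By Lemma
\ref{Lbal}, $\nu_\s$ is the only limit measure. Hence $\mu_r\to\nu_\s$.
\end{proof}

\subsection{Further discussions}
The difference between the second and the fourth order has a simple source.
For a Schr\"odinger operator the growth of the determinant is governed by two
scalar reflection coefficients, and by local uniqueness they cannot be
exponentially small. For $H$ the same is true of the entries $A^\pm_{jj}$,
which govern $\K_2$ and $\K_4$. It is false for $\det A^\pm$, which govern
$\K_3$. Theorem \ref{T2} shows that the only remaining restriction there is
the subharmonicity of $\log|D|$.

Two questions are left open. We have no closed formula for the value of the
extremal problem \eqref{kappa}, only the bounds \eqref{num}. Also, the
examples for Theorem \ref{T3} have $p\ne0$. We do not know whether $\mu_r$ can
converge, as $r\to\iy$, to a measure other than $\nu_0$ when $p=0$ and
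\eqref{hull} holds.

\end{document}
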